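\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Trm}{\mathsf{Trm}}
\newcommand{\PTrm}{\mathsf{PTrm}}
\newcommand{\Vr}{\mathsf{Vr}}
\newcommand{\Ap}{\mathsf{Ap}}
\newcommand{\Lm}{\mathsf{Lm}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}\!rm}
\newcommand{\V}{\mathsf{V}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof that $\lambda$-Terms Form\\
the Initial Constructor-Enriched Renset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
I give a short proof of Popescu's theorem that $\lambda$-terms modulo
alpha-equivalence form the initial constructor-enriched renset. The proof
consists of one structural induction and one application of the axiom for
changing a bound variable. It needs no auxiliary relation, no simultaneous
induction and no freshness predicate, and it uses none of the four renset
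axioms. A small variation yields the recursor enhanced with Barendregt's
variable convention, and shows that four of the nine original axiom schemes
suffice.
\end{abstract}

\section{Introduction}

When syntax is identified up to the names of bound variables, a list of
recursive clauses need not define a function. Nameful recursors
\cite{GP02,Nor04,Pit06,PG11} give conditions on the target under which it
does. In Popescu's recursor \cite{Pop22} these conditions are plain
equations about the constructors and renaming, that is,
variable-for-variable substitution. Their models are called
\emph{constructor-enriched rensets}, and the central theorem of
\cite{Pop22} says that the $\lambda$-terms form the initial one.

Popescu constructs the required morphism through its graph. He defines a
relation inductively and proves it total. He then proves three properties
simultaneously, by an induction principle that follows chains of renamings:
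the relation is functional, it preserves renaming, and it preserves a
freshness predicate developed from the renset axioms. These properties are
entangled because capture-avoiding renaming may change binders. To show
that a map respects renaming, one wants to know that it ignores the names
of binders, and conversely.

In this paper, I break the circle by using naive replacement, which never
changes a binder. The evident interpretation of pre-terms turns replacement
into renaming whenever no capture can occur, and this is a direct structural
induction. That one equation then supplies all three properties. Applied to
an absent variable it gives freshness, applied to a bound variable it gives
invariance under alpha-equivalence, and applied to a suitable representative
it gives preservation of renaming.

Section~\ref{sec-back} fixes the definitions. Section~\ref{sec-rec} proves
the initiality theorem and then its Barendregt enhancement.
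Section~\ref{sec-rel} compares the proof with earlier ones. The appendix
treats full primitive recursion.

\section{Background}\label{sec-back}

This section sets up the two notions occurring in the theorem: terms
(\S\ref{sub-terms}) and constructor-enriched rensets (\S\ref{sub-rensets}).

\subsection{Terms with bindings}\label{sub-terms}

Fix a countably infinite set $\Var$ of variables. The set $\PTrm$ of
\emph{pre-terms} consists of the trees freely generated by
$p ::= x \mid p\,p \mid \lambda x.p$. I write $\V(p)$ for the set of all
variables occurring in $p$, binders included, and $\B(p)\subseteq\V(p)$ for
the set of those $x$ such that $\lambda x$ occurs in $p$.

For variables, $x[y/z]$ is $y$ if $x=z$, and $x$ otherwise. The
\emph{replacement} $p\{y/z\}$ puts $y$ at the free occurrences of $z$,
with no regard for capture:
\begin{gather*}
x\{y/z\}=x[y/z], \qquad (p\,q)\{y/z\}=p\{y/z\}\;q\{y/z\},\\
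(\lambda x.p)\{y/z\}=
\begin{cases}
\lambda x.p & \text{if } x=z,\\
\lambda x.(p\{y/z\}) & \text{otherwise.}
\end{cases}
\end{gather*}
Replacement keeps the shape of the tree and all its binders, and
$p\{y/z\}=p$ if $z\notin\V(p)$.

A \emph{congruence} is an equivalence relation on $\PTrm$ compatible with
application and abstraction. As in \cite[Def.~2.1.11]{Bar84},
\emph{alpha-equivalence} is the least congruence $\equiv$ such that
\begin{equation}
\lambda x.p\;\equiv\;\lambda y.(p\{y/x\})
\qquad\text{if } y\notin\V(p). \tag{$\alpha$}
\end{equation}
(The syntax-directed definition serves as well; see \S\ref{sub-bar}.)
The set of \emph{terms} is $\Trm=\PTrm/{\equiv}$, and $\cl{p}$ denotes the
class of $p$. The constructors are $\Vr\,x=\cl{x}$,
$\Ap\,\cl{p}\,\cl{q}=\cl{p\,q}$ and $\Lm\,x\,\cl{p}=\cl{\lambda x.p}$.

Every term has a representative whose binders are pairwise distinct and
avoid a prescribed finite set: apply ($\alpha$) once at each binder, each
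time with a new variable. \emph{Capture-avoiding renaming} is defined on
such representatives by
\begin{equation}
\cl{p}[y/z]=\cl{p\{y/z\}}\qquad\text{if } y\notin\B(p). \tag{R}
\end{equation}
That the right side does not depend on the choice of $p$ is classical
\cite[Ch.~1]{Kri93}, and is presupposed by the statement of the theorem.

\subsection{Constructor-enriched rensets}\label{sub-rensets}

By an \emph{algebra} $\A$ I mean a set $A$ with a renaming operator
$\_[\_/\_]:A\to\Var\to\Var\to A$ and constructors $\Vr^\A:\Var\to A$,
$\Ap^\A:A\to A\to A$ and $\Lm^\A:\Var\to A\to A$, subject to no laws.
A \emph{morphism} is a function commuting with these four operators.
An algebra is a \emph{constructor-enriched renset} (\emph{CE renset})
\cite{Pop22} if it satisfies the four \emph{renset axioms}
\begin{align*}
&a[x/x]=a,\\
&a[x_1/y][x_2/y]=a[x_1/y] &&\text{if } x_1\neq y,\\
&a[y/x_2][x_2/x_1][x_3/x_2]=a[y/x_2][x_3/x_1] &&\text{if } y\neq x_2,\\
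&a[x_2/x_1][y_2/y_1]=a[y_2/y_1][x_2/x_1]
  &&\text{if } x_2\neq y_1\neq x_1\neq y_2,
\end{align*}
and the five \emph{constructor axioms}
\begin{align}
&(\Vr^\A x)[y/z]=\Vr^\A(x[y/z]), \tag{S1}\\
&(\Ap^\A a_1\,a_2)[y/z]=\Ap^\A(a_1[y/z])\,(a_2[y/z]), \tag{S2}\\
&(\Lm^\A x\,a)[y/z]=\Lm^\A x\,(a[y/z])
  &&\text{if } x\notin\{y,z\}, \tag{S3}\\
&(\Lm^\A x\,a)[y/x]=\Lm^\A x\,a, \tag{S4}\\
&\Lm^\A x\,(a[z/y])=\Lm^\A y\,(a[z/y][y/x])
  &&\text{if } z\neq y. \tag{S5}
\end{align}

\noindent\textbf{Example}\quad
The algebra $\T$ of terms is a CE renset. This is well known, and can be
checked as follows. Given an instance of an axiom, choose representatives
whose binders avoid the variables named in it. By (R), renaming then acts by
replacement, separately on each free occurrence. So the renset axioms reduce
to the case where $a$ is a variable, which is a case distinction.
Axioms (S1)--(S4) are the defining clauses of replacement, except that (S4)
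with $y=x$ is the first renset axiom. For (S5), let $a=\cl{p}$ and
$q=p\{z/y\}$. Then $y\notin\V(q)$, and (S5) is ($\alpha$) applied to
$\lambda x.q$.

\section{Recursion Based on Replacement}\label{sec-rec}

This section proves the initiality theorem (\S\ref{sub-init}) and adapts the
proof to Barendregt's variable convention (\S\ref{sub-bar}). Throughout,
given an algebra $\A$, the function $g:\PTrm\to A$ is defined by ordinary
structural recursion:
\[
g(x)=\Vr^\A x,\qquad
g(p\,q)=\Ap^\A\,g(p)\;g(q),\qquad
g(\lambda x.p)=\Lm^\A x\;g(p).
\]

\subsection{Initiality of the term algebra}\label{sub-init}

\begin{theorem}\label{thm-init}
If an algebra $\A$ satisfies \textup{(S1)--(S5)}, then there is exactly one
morphism $f:\T\to\A$. In particular, $\T$ is the initial CE renset.
\end{theorem}

\begin{proof}
\emph{Step 1: $g$ turns replacement into renaming.} I claim that
\begin{equation}\label{eq-repl}
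g(p\{y/z\})=g(p)[y/z]\qquad\text{if } y\notin\B(p).
\end{equation}
Use structural induction on $p$. The variable case is (S1), and the
application case is (S2) with the induction hypothesis. Let
$p=\lambda x.q$, so that $x\neq y$ and $y\notin\B(q)$. If $x=z$, then both
sides equal $g(p)$, the left by the definition of replacement and the right
by (S4). If $x\neq z$, then the induction hypothesis and (S3) give
\[
g(p\{y/z\})=\Lm^\A x\,(g(q)[y/z])=(\Lm^\A x\;g(q))[y/z]=g(p)[y/z].
\]

\noindent\emph{Step 2: $g$ respects \textup{($\alpha$)}.}
Let $y\notin\V(p)$ and $a=g(p)$. Pick $z\notin\V(p)\cup\{y\}$. Since
$p\{z/y\}=p$, equation \eqref{eq-repl} gives $a[z/y]=a$. Hence (S5) reads
$\Lm^\A x\,a=\Lm^\A y\,(a[y/x])$. By \eqref{eq-repl} again,
$a[y/x]=g(p\{y/x\})$. Therefore
\begin{equation}\label{eq-alpha}
g(\lambda x.p)=\Lm^\A y\;g(p\{y/x\})=g(\lambda y.(p\{y/x\})).
\end{equation}

\noindent\emph{Step 3: pass to the quotient.}
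The relation $g(p)=g(p')$ is a congruence by the definition of $g$. It
contains ($\alpha$) by \eqref{eq-alpha}, so it contains $\equiv$. Thus
$f\cl{p}=g(p)$ defines a function on terms, and $f$ commutes with the
constructors because $g$ does. Given $t$, $y$ and $z$, write $t=\cl{p}$ with
$y\notin\B(p)$. By (R) and \eqref{eq-repl},
\[
f(t[y/z])=g(p\{y/z\})=g(p)[y/z]=(f\,t)[y/z].
\]
So $f$ is a morphism. For any morphism $f'$, the map $p\mapsto f'\cl{p}$
satisfies the clauses defining $g$, whence $f'=f$. \qed
\end{proof}

This completes the proof of the main theorem of \cite[\S5.1]{Pop22}. The
renset axioms were not used. They govern the composition of renamings on
arbitrary elements of $A$. The only composite above is $a[z/y][y/x]$, with
$a$ in the image of $g$, and there \eqref{eq-repl} already makes the first
renaming trivial.

\subsection{Adding Barendregt's variable convention}\label{sub-bar}

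The enhanced recursor of \cite[\S5.2]{Pop22} assumes the constructor axioms
only away from a finite set of variables. I prove it without the renset
axioms and also without (S4).

\begin{theorem}\label{thm-bar}
Let $X\subseteq\Var$ be finite. Let $\A$ be an algebra such that, for all
$y,z\notin X$, axiom \textup{(S1)} holds for all $x\in\Var$, axiom
\textup{(S2)} holds, and axioms \textup{(S3)} and \textup{(S5)} hold for all
$x\notin X$. Then exactly one function $f:\Trm\to A$ satisfies
\begin{enumerate}
\item[\textup{(i)}] $f(\Vr\,x)=\Vr^\A x$;
\item[\textup{(ii)}] $f(\Ap\,t_1\,t_2)=\Ap^\A(f\,t_1)\,(f\,t_2)$;
\item[\textup{(iii)}] $f(\Lm\,x\,t)=\Lm^\A x\,(f\,t)$ if $x\notin X$;
\item[\textup{(iv)}] $f(t[y/z])=(f\,t)[y/z]$ if $y,z\notin X$.
\end{enumerate}
\end{theorem}

The wording in \cite[\S5.2]{Pop22} restricts $x$ in (S1) too, but the
formalization \cite{AFP} does not, and the latter reading is the necessary
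one. Indeed, (i) and (iv) imply (S1) for every $x$ and all $y,z\notin X$,
whereas the restricted axioms leave $\Vr^\A x$ arbitrary for $x\in X$.

Only Step 3 needs a new ingredient, because a derivation of $p\equiv p'$
may pass through binders in $X$. The ingredient is the usual inversion
property of alpha-equivalence, which does not involve $\A$.

\begin{lemma}\label{lem-inv}
If $p\equiv p'$, then one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $p$ and $p'$ are the same variable;
\item[\textup{(b)}] $p=p_1\,p_2$ and $p'=p_1'\,p_2'$, with $p_1\equiv p_1'$
  and $p_2\equiv p_2'$;
\item[\textup{(c)}] $p=\lambda x.q$ and $p'=\lambda x'.q'$, with
  $q\{w/x\}\equiv q'\{w/x'\}$ for all but finitely many $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p\sim p'$ if $p\equiv p'$ and one of (a)--(c) holds. This is an
equivalence relation compatible with application. It is compatible with
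abstraction because, by (R), $q\equiv q'$ implies
$q\{w/x\}\equiv q'\{w/x\}$ for all $w\notin\B(q)\cup\B(q')$. It contains
($\alpha$) because $q\{y/x\}\{w/y\}=q\{w/x\}$ when $y\notin\V(q)$. Hence it
contains $\equiv$. \qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm-bar}.}
Call a pre-term \emph{clean} if $x\notin X\cup\B(q)$ for each of its
subtrees $\lambda x.q$. Cleanness passes to subtrees and is preserved by
replacement. By \S\ref{sub-terms}, every term has a clean representative
whose binders avoid any given finite set.

Step 1 proves \eqref{eq-repl} for clean $p$ and $y,z\notin X\cup\B(p)$. The
case $x=z$, which was the only use of (S4), now cannot occur, and the other
cases use only the assumed instances of (S1)--(S3).

Step 2, with $z$ also chosen outside $X$, proves \eqref{eq-alpha} for clean
$\lambda x.p$ and $y\notin X\cup\V(p)$. Indeed, $x$, $y$ and $z$ all lie
outside $X\cup\B(p)$, so (S5) and both uses of \eqref{eq-repl} are available.

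Next, if $p\equiv p'$ are clean, then $g(p)=g(p')$. Use induction on the
size of $p$, and apply Lemma~\ref{lem-inv}. Case (a) is trivial, and case (b)
follows from the induction hypothesis. In case (c), pick
$w\notin X\cup\V(q)\cup\V(q')$ with $q\{w/x\}\equiv q'\{w/x'\}$. These
pre-terms are clean and the first is smaller than $p$. So \eqref{eq-alpha}
and the induction hypothesis give
\[
g(\lambda x.q)=\Lm^\A w\;g(q\{w/x\})=\Lm^\A w\;g(q'\{w/x'\})
=g(\lambda x'.q').
\]

Define $f\cl{p}=g(p)$ for clean $p$. Clauses (i) and (ii) are immediate.
For (iii), take a clean representative $p$ of $t$ with $x\notin\B(p)$, so
that $\lambda x.p$ is clean. For (iv), take one with $y,z\notin\B(p)$, and
apply (R) and \eqref{eq-repl}. Finally, (i)--(iii) force $f\cl{p}=g(p)$ for
clean $p$ by structural induction, so $f$ is unique. \qed

\medskip
Some authors, such as Krivine \cite[Ch.~1]{Kri93}, define $\equiv$ by the
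clauses (a)--(c). Then Lemma~\ref{lem-inv} holds by definition, and the
proof just given, with $X=\emptyset$, proves Theorem~\ref{thm-init} directly.
So the argument does not rely on the equivalence of the two definitions.

\medskip\noindent\textbf{Counterexamples}\quad
None of (S1), (S2), (S3), (S5) can be dropped from Theorem~\ref{thm-bar},
even for $X=\emptyset$. Pre-terms with replacement satisfy the first three,
but a morphism into them would force $\lambda x.x=\lambda y.y$ as trees. For
the others, let $A=\Var\cup\{*\}$, with the usual renaming on $\Var$ and with
$*$ fixed. Let $\Vr^\A x=x$, and let $\Ap^\A$ and $\Lm^\A$ be constantly $*$.
Now redefine one of the three constructors to be constantly $u\in\Var$. Of
the four axioms, only the corresponding one among (S1)--(S3) fails. A
morphism would be constantly $u$ on a nonempty set of terms closed under
renaming, forcing $u=u[y/u]=y$ for every $y$.

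\section{Conclusion and Related Work}\label{sec-rel}

The initiality of terms among CE rensets comes down to the single equation
\eqref{eq-repl}. Fig.~\ref{fig-comp} lists what this saves. The price is that
the proof mentions pre-terms, although the resulting recursor does not.
Unlike Popescu's proof, mine has not been mechanized.

\begin{figure}[t]
\centering\small
\begin{tabular}{l|l|l}
 & Popescu \cite{Pop22} & This paper (\S\ref{sub-init})\\\hline
Target satisfies & renset axioms, (S1)--(S5) & (S1)--(S5)\\
Map obtained from & a total functional relation & structural recursion\\
Main induction & along chains of renamings & structural\\
Proved by it & three properties at once & one equation\\
Freshness in target & defined and studied & not needed
\end{tabular}
\caption{Ingredients of the two proofs of initiality}\label{fig-comp}
\end{figure}

\medskip\noindent\textbf{Renaming-based recursors.}
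The axioms, the initiality theorem and its enhancements are Popescu's
\cite{Pop22,AFP}. So is the idea, implicit in Step 2, that one equation
$a[z/y]=a$ expresses freshness of $y$. The closest later work is his
comparison of nominal recursors \cite{Pop24}, where the renset recursor is
subsumed by a variant whose models carry both renaming and a primitive
freshness predicate. That variant already does without the renset axioms, so
I claim no priority for the insight that they are inessential. To reach
Theorem~\ref{thm-init} that way, however, one must prove the more general
recursor, define freshness in the target, and verify the freshness clauses.

\medskip\noindent\textbf{Recursion through pre-terms.}
Recursing on raw syntax and then checking alpha-invariance is a standard
strategy. Pitts \cite{Pit06} derives nominal recursion from ordinary
structural recursion, using permutations and support. Other recursors, such
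as those of \cite{Nor04,PG11,GP20}, combine swapping or substitution with a
free-variable or freshness primitive. My use of naive replacement under a
no-capture condition follows Krivine \cite{Kri93}, and \eqref{eq-repl} is an
abstract form of the substitution lemma of first-order semantics
\cite[\S2.5]{End01}. What I add is the observation that (S1)--(S4) supply
exactly the cases of that lemma, and that the lemma together with (S5)
already proves initiality.

\appendix

\section{Full Primitive Recursion}

The version in \cite[App.~B]{Pop22} also passes the subterms to the
constructors of the target. It follows by the usual pairing construction.
Let $A$ carry a renaming operator and functions $\Vr^\A:\Var\to A$,
$\Ap^\A:\Trm\to A\to\Trm\to A\to A$ and $\Lm^\A:\Var\to\Trm\to A\to A$.
Make $\Trm\times A$ an algebra $\mathcal{P}$ with componentwise renaming and
\begin{align*}
\Vr^{\mathcal P}x&=(\Vr\,x,\;\Vr^\A x),\\
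\Ap^{\mathcal P}(t_1,a_1)\,(t_2,a_2)
  &=(\Ap\,t_1\,t_2,\;\Ap^\A t_1\,a_1\,t_2\,a_2),\\
\Lm^{\mathcal P}x\,(t,a)&=(\Lm\,x\,t,\;\Lm^\A x\,t\,a).
\end{align*}
The hypotheses of Theorem~\ref{thm-bar} for $\mathcal{P}$ always hold in the
first component. In the second, they are Popescu's conditions (RS1), (RS2),
(RS3) and (RS5), with $x$ unrestricted in (RS1) as explained in
\S\ref{sub-bar}.

\begin{corollary}
If $\mathcal{P}$ satisfies the hypotheses of Theorem~\ref{thm-bar}, then
exactly one $f:\Trm\to A$ satisfies \textup{(i)}, \textup{(iv)} and
\begin{align*}
f(\Ap\,t_1\,t_2)&=\Ap^\A t_1\,(f\,t_1)\,t_2\,(f\,t_2),\\
f(\Lm\,x\,t)&=\Lm^\A x\,t\,(f\,t)\qquad\text{if } x\notin X.
\end{align*}
\end{corollary}

\begin{proof}
A function $f$ satisfies these clauses exactly when $t\mapsto(t,f\,t)$
satisfies (i)--(iv) for $\mathcal{P}$. By Theorem~\ref{thm-bar}, exactly one
function $h:\Trm\to\Trm\times A$ satisfies (i)--(iv). Its first component
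satisfies (i)--(iv) for $\T$, so it is the identity, again by uniqueness.
Thus the second component of $h$ is the one and only such $f$. \qed
\end{proof}

\end{document}
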